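\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\im}{{\rm i}}
\numberwithin{equation}{section}

\title{{\Large\bf A short proof of nonlinear scattering for quantum walks}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{small}
\noindent{\bf Abstract}.
We give a short proof of the small data scattering theorem of Maeda, Sasaki, Segawa, Suzuki and Suzuki for quantum walks with a nonlinear coin.
One change of variables in the density of a free wave yields the two space-time estimates we need, and one induction then proves both cases of the theorem.
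No dispersive estimate, stationary phase, duality argument or fixed point theorem is used.
The proof requires no regularity of the coin, and for $l^1$ data it covers every nonlinearity of degree greater than four.
\end{small}

\section{Introduction}

This note concerns quantum walks (QW) on $\Z$ whose coin depends on the state of the walker.
The state space is $\mathcal H=l^2(\Z;\C^2)$, and $|\cdot|$ denotes the Euclidean norm of $\C^2$.
The model is specified by a matrix
\[
C_0=\begin{pmatrix} a & b\\ -\bar b & \bar a\end{pmatrix},\qquad |a|^2+|b|^2=1,\quad 0<|a|<1,
\]
and a map $C_N:[0,\infty)^2\to U(2)$.
For $u=(u_1,u_2)^t\in\mathcal H$, put
\[
(Su)(x)=\begin{pmatrix}u_1(x+1)\\ u_2(x-1)\end{pmatrix},\qquad
(\hat C_Nu)(x)=C_N(|u_1(x)|^2,|u_2(x)|^2)\,u(x).
\]
The linear QW is generated by the unitary operator $U_0=SC_0$.
The nonlinear quantum walk (NLQW) with initial state $u_0\in\mathcal H$ is the sequence $u(t)=U(t)u_0$ given by
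\begin{equation}\label{nlqw}
u(0)=u_0,\qquad u(t+1)=U_0\hat C_Nu(t),\quad t=0,1,2,\dots.
\end{equation}
Since $C_N$ has unitary values, $\|u(t)\|_{l^2}=\|u_0\|_{l^2}$ for all $t$.
Such walks arise in nonlinear optics \cite{NPR} and in the simulation of nonlinear Dirac equations \cite{LKN}.

Our only assumption on the nonlinear coin is that, for some $c_0>0$ and $m>0$,
\begin{equation}\label{hyp}
\|C_N(s_1,s_2)-I_2\|_{\C^2\to\C^2}\le c_0(s_1+s_2)^m,\qquad s_1,s_2\ge0.
\end{equation}
In \cite{M1} the coin is written as $C_N(gs_1,gs_2)$ with a coupling constant $g>0$.
This only replaces $c_0$ by $c_0g^m$, so we absorb $g$ into $C_N$.

\begin{example}
Let $R(\theta)$ be the rotation by the angle $\theta$, and let $\kappa\in\R\setminus\{0\}$.
The coin $C_N(s_1,s_2)=R(\kappa(s_1+s_2)^m)$, which is taken from \cite{M1}, satisfies \eqref{hyp} with $c_0=|\kappa|$.
\end{example}

\begin{definition}
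The walk $U(t)u_0$ \emph{scatters} if $\lim_{t\to\infty}\|U(t)u_0-U_0^tu_+\|_{l^2}=0$ for some $u_+\in\mathcal H$.
\end{definition}

We prove the following statement.

\begin{theorem}\label{thm:scat}
Let $C_N$ satisfy \eqref{hyp}.
\begin{enumerate}
\item If $m=3$, there is $\delta>0$ such that $U(t)u_0$ scatters whenever $\|u_0\|_{l^2}<\delta$.
\item If $m=2$, or more generally $m>3/2$, there is $\delta>0$ such that $U(t)u_0$ scatters whenever $\|u_0\|_{l^1}<\delta$.
\end{enumerate}
\end{theorem}

This contains the main theorem of Maeda, Sasaki, Segawa, Suzuki and Suzuki \cite[Theorem 1]{M1} (see also \cite{M2}).
They treat $m=3$ and $m=2$, and they assume in addition that $C_N$ is $C^1$ with first derivatives of size $O((s_1+s_2)^{m-1})$.
The condition $m>3/2$ says that the degree $2m+1$ of the nonlinearity exceeds four, which is the range found by Mielke and Patz \cite{MP} for oscillator chains.

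The proof in \cite{M1,M2}, the only one we know of, rests on decay in time.
Following Stefanov and Kevrekidis \cite{SK}, it obtains $t^{-1/3}$ decay in $l^\infty$ from van der Corput's lemma.
Homogeneous and inhomogeneous Strichartz estimates are deduced by duality and the weak Young inequality, and a contraction argument settles $m=3$.
For $m=2$, following \cite{MP}, it analyses the kernel near the wave fronts $x=\pm|a|t$ to get $t^{-1/4}$ decay in weak $l^4$, interpolates, and runs a separate bootstrap.
Later work on position dependent coins also goes through dispersive estimates \cite{M3,Ma}.

We work instead with the density of a free wave.
After the frequency circle is cut into four arcs, a change of variables identifies this density with the sequence of Fourier coefficients of an explicit function of two variables.
Parseval's identity then gives an $l^6_tl^\infty_x$ bound for $l^2$ data, and the Hausdorff--Young inequality gives an $l^5_tl^5_x$ bound for $l^1$ data.
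These two textbook facts are the only results we quote.
Each bound makes the corresponding nonlinear term summable in time, which implies scattering.

The harmonic analysis behind this is classical.
Squaring a wave, changing variables and applying the Hausdorff--Young inequality is the method of Fefferman and Stein \cite{Fe} and Zygmund \cite{Zy} for Fourier restriction to plane curves.
The resulting estimate was applied to nonlinear Schr\"odinger equations by Cazenave, Vega and Vilela \cite{CVV}, and our use of Minkowski's inequality in section \ref{sec:scat} is as in the account of that argument in \cite[Section 1]{Gr}.
The space-time $L^2$ identity for the derivative of the density of a Schr\"odinger wave is due to Ozawa and Tsutsumi \cite{OT}, and it is known to imply Strichartz estimates (see Planchon and Vega \cite{PV}).
The closest precedent for our linear argument is Gr\"unrock \cite[Lemma 4]{Gr}, who splits an Airy wave at the inflection point of its phase and applies a Sobolev inequality to the density.
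For discrete Schr\"odinger equations, bilinear estimates appear in Ouyang \cite{Ou} and restriction estimates are used by Wang \cite{Wa}.
What this note adds is the observation that, for QW, one such computation replaces all of the decay theory in both parts of Theorem \ref{thm:scat}.

Section \ref{sec:lin} contains the estimates for $U_0$, and section \ref{sec:scat} deduces Theorem \ref{thm:scat} from them.

\section{Bilinear and Strichartz estimates}\label{sec:lin}

We begin with the usual diagonalization of $U_0$.
Below, $C$ and $c$ are positive constants which depend only on $|a|$ and on the exponents involved.

Under the Fourier transform $\mathcal Ff(\xi)=\sum_{x\in\Z}e^{-\im x\xi}f(x)$, the operator $U_0$ becomes multiplication by $\hat U_0(\xi)=\mathrm{diag}(e^{\im\xi},e^{-\im\xi})C_0$.
Write $a=|a|e^{\im\theta_a}$.
The unitary matrix $\hat U_0(\xi-\theta_a)$ has determinant $1$ and trace $2|a|\cos\xi$.
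It therefore has the two distinct eigenvalues $e^{\pm\im p(\xi)}$, where
\begin{equation}\label{p}
p(\xi)=\arccos(|a|\cos\xi)\in(0,\pi),\qquad
p''(\xi)=\frac{|a|(1-|a|^2)\cos\xi}{(1-|a|^2\cos^2\xi)^{3/2}}.
\end{equation}
Let $Q_\pm(\xi)$ be the orthogonal eigenprojections, which are continuous in $\xi$.
By Fourier inversion, $2\pi e^{\im x\theta_a}(U_0^tf)(x)$ is the sum of the eight waves
\begin{equation}\label{wave}
w(t,x)=\int_Ie^{\im(x\xi\pm tp(\xi))}h(\xi)\,d\xi,\qquad h(\xi)=Q_\pm(\xi)\mathcal Ff(\xi-\theta_a),
\end{equation}
obtained by choosing a sign and one of the arcs $I=(j\pi/2,(j+1)\pi/2)$, $j=0,1,2,3$.
Since $|h(\xi)|\le|\mathcal Ff(\xi-\theta_a)|$, we have, using Parseval's identity,
\begin{equation}\label{h}
\|h\|_{L^\infty(I)}\le\|f\|_{l^1},\qquad
\|w(t)\|_{l^2}=\sqrt{2\pi}\,\|h\|_{L^2(I)}\le2\pi\|f\|_{l^2}.
\end{equation}
From now on the sign and the arc $I$ are fixed, and we set $J(\xi,\eta)=|p'(\xi)-p'(\eta)|$.

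\begin{lemma}\label{lem:J}
The function $p'$ is strictly monotone on $I$.
Moreover, $J(\xi,\eta)\ge c|\xi-\eta|^2$ on $I^2$, and $J^{-\gamma}\in L^1(I^2)$ for $0<\gamma<1$.
\end{lemma}

\begin{proof}
The cosine has constant sign on $I$ and vanishes at one endpoint $\xi_*$ of $I$.
By \eqref{p}, $p''$ has constant sign on $I$ and $|p''(\xi)|\ge 2c|\xi-\xi_*|$ there.
Integrating between $\eta$ and $\xi$, we get
\[
J(\xi,\eta)\ge c\,|\xi-\eta|\,\bigl(|\xi-\xi_*|+|\eta-\xi_*|\bigr)\ge c|\xi-\eta|^2.
\]
The first inequality also gives $J^{-\gamma}\le C|\xi-\eta|^{-\gamma}|\xi-\xi_*|^{-\gamma}$.
This is integrable for $\gamma<1$, as one sees by integrating first in $\eta$.
\end{proof}

We recall the Hausdorff--Young inequality for Fourier series \cite[Chapter 8]{Fo}: if $1<r\le2$ and $r'=r/(r-1)$, then
\begin{equation}\label{HY}
\Bigl(\sum_{(t,x)\in\Z^2}\Bigl|\iint_{(-\pi,\pi)^2}e^{\im(x\zeta+t\tau)}H(\zeta,\tau)\,d\zeta d\tau\Bigr|^{r'}\Bigr)^{1/r'}\le C\|H\|_{L^r((-\pi,\pi)^2)}.
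\end{equation}
The case $r=2$ follows from Parseval's identity.
For $G\in L^1(I^2)$, define
\[
BG(t,x)=\iint_{I^2}e^{\im x(\xi-\eta)\pm\im t(p(\xi)-p(\eta))}G(\xi,\eta)\,d\xi d\eta.
\]

\begin{lemma}[Bilinear estimate]\label{lem:B}
For $1<r\le2$,
\[
\|BG\|_{l^{r'}(\Z^2)}^r\le C\iint_{I^2}|G|^rJ^{1-r}\,d\xi d\eta.
\]
\end{lemma}

\begin{proof}
On $\Omega=\{(\xi,\eta)\in I^2\mid\xi\ne\eta\}$, consider the map
\[
\Phi(\xi,\eta)=\bigl(\xi-\eta,\ \pm(p(\xi)-p(\eta))\bigr)\in(-\pi,\pi)^2.
\]
Its Jacobian has absolute value $J>0$.
It is injective: for fixed $\zeta\neq0$, the derivative of $\eta\mapsto p(\eta+\zeta)-p(\eta)$ does not vanish on the interval $I\cap(I-\zeta)$, by Lemma \ref{lem:J}.
So $\Phi$ is a diffeomorphism onto its image.
Let $H=(G/J)\circ\Phi^{-1}$ on $\Phi(\Omega)$ and $H=0$ elsewhere.
Changing variables, we find that $BG(t,x)$ is the integral in \eqref{HY} and that $\|H\|_{L^r}^r=\iint_{I^2}|G|^rJ^{1-r}\,d\xi d\eta$.
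\end{proof}

We write $\|v\|_{l^n_tl^q_x}=(\sum_{t\ge0}\|v(t)\|_{l^q}^n)^{1/n}$.

\begin{theorem}[Strichartz estimates]\label{thm:lin}
Let $4<q<\infty$. Then
\begin{align}
\|U_0^tf\|_{l^6_tl^\infty_x}&\le C\|f\|_{l^2},\label{S2}\\
\|U_0^tf\|_{l^q_tl^q_x}&\le C\|f\|_{l^1}.\label{S1}
\end{align}
\end{theorem}

\begin{proof}
By the triangle inequality, it is enough to prove both bounds with $U_0^tf$ replaced by the wave $w$ of \eqref{wave}.
Its density is
\[
\rho:=|w|^2=BG,\qquad G(\xi,\eta)=h_1(\xi)\overline{h_1(\eta)}+h_2(\xi)\overline{h_2(\eta)},
\]
and $|G(\xi,\eta)|\le|h(\xi)||h(\eta)|$.

To prove \eqref{S1}, take $r'=q/2>2$, so that $0<r-1<1$.
Lemmas \ref{lem:J} and \ref{lem:B} and \eqref{h} give
\[
\|w\|_{l^q_tl^q_x}^2\le\|\rho\|_{l^{r'}(\Z^2)}\le C\|h\|_{L^\infty(I)}^2\Bigl(\iint_{I^2}J^{1-r}\,d\xi d\eta\Bigr)^{1/r}\le C\|f\|_{l^1}^2.
\]

To prove \eqref{S2}, let $D\rho(t,x)=\rho(t,x+1)-\rho(t,x)$.
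Then $D\rho=B[(e^{\im(\xi-\eta)}-1)G]$, and the same lemmas with $r=2$ give
\begin{equation}\label{Drho}
\|D\rho\|_{l^2(\Z^2)}^2\le C\iint_{I^2}\frac{|\xi-\eta|^2}{J(\xi,\eta)}|h(\xi)|^2|h(\eta)|^2\,d\xi d\eta\le C\|f\|_{l^2}^4.
\end{equation}
We finish with a discrete Gagliardo--Nirenberg inequality.
By convexity, $\alpha^{3/2}-\beta^{3/2}\le\frac32\alpha^{1/2}(\alpha-\beta)$ for $\alpha,\beta\ge0$.
Since $\rho(t,x)\to0$ as $x\to\infty$, this and the Cauchy--Schwarz inequality show that, for every $y\in\Z$,
\[
|w(t,y)|^3=\sum_{x\ge y}\bigl(\rho(t,x)^{3/2}-\rho(t,x+1)^{3/2}\bigr)\le\tfrac32\|w(t)\|_{l^2}\|D\rho(t)\|_{l^2}.
\]
Take the supremum over $y$, square, and sum over $t$.
By \eqref{h} and \eqref{Drho}, we obtain $\sum_t\|w(t)\|_{l^\infty}^6\le C\|f\|_{l^2}^6$.
\end{proof}

\begin{remark}
The estimate \eqref{S1} fails for $q=4$.
Indeed, if $f$ is a unit vector supported at the origin, then $U_0^tf$ is a unit vector supported in $[-t,t]$.
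Hence $\|U_0^tf\|_{l^4}^4\ge(2t+1)^{-1}$, which is not summable.
\end{remark}

\section{Scattering}\label{sec:scat}

The recursion \eqref{nlqw} already defines $u(t)$ for all times, so an a priori bound is all we need.

\begin{proof}[Proof of Theorem \ref{thm:scat}]
Put $F(t)=\hat C_Nu(t)-u(t)$.
By \eqref{nlqw} and \eqref{hyp},
\begin{equation}\label{duh}
u(t)=U_0^tu_0+\sum_{s=0}^{t-1}U_0^{t-s}F(s),\qquad |F(t,x)|\le c_0|u(t,x)|^{2m+1}.
\end{equation}
We treat the two cases together by setting
\[
(X,Y,n)=\begin{cases}(l^2,\ l^\infty,\ 6)&\text{in case 1},\\ (l^1,\ l^{2m+1},\ 2m+1)&\text{in case 2}.\end{cases}
\]
Assume $\|u_0\|_X\le1$.
In both cases there is $K>0$ such that, for all $f\in X$ and $s\ge0$,
\begin{equation}\label{two}
\Bigl(\sum_{t\ge0}\|U_0^tf\|_Y^n\Bigr)^{1/n}\le K\|f\|_X,\qquad \|F(s)\|_X\le c_0\|u(s)\|_Y^n.
\end{equation}
The first inequality is Theorem \ref{thm:lin}, because $2m+1>4$ in case 2.
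The second follows from the pointwise bound in \eqref{duh}, where in case 1 we also use $\|u(s)\|_{l^2}=\|u_0\|_{l^2}\le1$.

For $T\ge0$, let
\[
A_T=\|u_0\|_X+\sum_{s=0}^{T-1}\|F(s)\|_X.
\]
When $t\le T$, only the terms $F(s)$ with $s\le T-1$ occur in \eqref{duh}.
Minkowski's inequality and the first bound in \eqref{two}, applied to $u_0$ and to each $F(s)$, therefore give $(\sum_{t=0}^T\|u(t)\|_Y^n)^{1/n}\le KA_T$.
By the second bound in \eqref{two},
\begin{equation}\label{rec}
A_{T+1}\le A_0+c_0\sum_{t=0}^T\|u(t)\|_Y^n\le A_0+c_0(KA_T)^n.
\end{equation}
Choose $\delta\in(0,1]$ with $c_0(2K)^n\delta^{n-1}\le1$, and let $A_0=\|u_0\|_X<\delta$.
Then \eqref{rec} shows that $A_T\le2A_0$ implies $A_{T+1}\le2A_0$.
By induction, $A_T\le2A_0$ for all $T$.

Since $\|\cdot\|_{l^2}\le\|\cdot\|_X$, it follows that $\sum_{s\ge0}\|F(s)\|_{l^2}<\infty$.
The series $u_+=u_0+\sum_{s\ge0}U_0^{-s}F(s)$ thus converges in $\mathcal H$, and \eqref{duh} yields
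\[
\|u(t)-U_0^tu_+\|_{l^2}\le\sum_{s\ge t}\|F(s)\|_{l^2}\to0\qquad(t\to\infty).\qedhere
\]
\end{proof}

\begin{remark}
For $m=2$, the proof gives $\|U(t)u_0\|_{l^5_tl^5_x}\le2K\|u_0\|_{l^1}$.
It does not give the rate $\|U(t)u_0\|_{l^5}=O(t^{-4/15})$, which \cite{M1} obtains as an intermediate step and which is not part of the scattering theorem.
\end{remark}

\begin{thebibliography}{99}
\small

\bibitem{CVV} T. Cazenave, L. Vega and M. C. Vilela, A note on the nonlinear Schr\"odinger equation in weak $L^p$ spaces, Commun. Contemp. Math. 3 (2001), 153--162.

\bibitem{Fe} C. Fefferman, Inequalities for strongly singular convolution operators, Acta Math. 124 (1970), 9--36.

\bibitem{Fo} G. B. Folland, Real Analysis, 2nd ed., Wiley, New York, 1999.

\bibitem{Gr} A. Gr\"unrock, An improved local well-posedness result for the modified KdV equation, Int. Math. Res. Not. (2004), 3287--3308. Numbering as in arXiv:math/0312238.

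\bibitem{LKN} C.-W. Lee, P. Kurzy\'nski and H. Nha, Quantum walk as a simulator of nonlinear dynamics: nonlinear Dirac equation and solitons, Phys. Rev. A 92 (2015), 052336.

\bibitem{Ma} M. Maeda, Asymptotic stability of small bound state of nonlinear quantum walks, arXiv:2112.01004.

\bibitem{M1} M. Maeda, H. Sasaki, E. Segawa, A. Suzuki and K. Suzuki, On nonlinear scattering for quantum walks, arXiv:1711.00620.

\bibitem{M2} M. Maeda, H. Sasaki, E. Segawa, A. Suzuki and K. Suzuki, Scattering and inverse scattering for nonlinear quantum walks, Discrete Contin. Dyn. Syst. 38 (2018), 3687--3703; arXiv:1801.03214.

\bibitem{M3} M. Maeda, H. Sasaki, E. Segawa, A. Suzuki and K. Suzuki, Dispersive estimates for quantum walks on 1D lattice, arXiv:1808.05714.

\bibitem{MP} A. Mielke and C. Patz, Dispersive stability of infinite-dimensional Hamiltonian systems on lattices, Appl. Anal. 89 (2010), 1493--1512.

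\bibitem{NPR} C. Navarrete-Benlloch, A. P\'erez and E. Rold\'an, Nonlinear optical Galton board, Phys. Rev. A 75 (2007), 062333.

\bibitem{Ou} Z. Ouyang, Lattice approximations to NLS, arXiv:2410.18949.

\bibitem{OT} T. Ozawa and Y. Tsutsumi, Space-time estimates for null gauge forms and nonlinear Schr\"odinger equations, Differential Integral Equations 11 (1998), 201--222.

\bibitem{PV} F. Planchon and L. Vega, Bilinear virial identities and applications, Ann. Sci. \'Ec. Norm. Sup\'er. 42 (2009), 261--290; arXiv:0712.4076.

\bibitem{SK} A. Stefanov and P. G. Kevrekidis, Asymptotic behaviour of small solutions for the discrete nonlinear Schr\"odinger and Klein--Gordon equations, Nonlinearity 18 (2005), 1841--1857.

\bibitem{Wa} J. Wang, Restriction estimates for 2D surfaces of finite type 3 and applications to dispersive equations, arXiv:2511.10538.

\bibitem{Zy} A. Zygmund, On Fourier coefficients and transforms of functions of two variables, Studia Math. 50 (1974), 189--201.

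\end{thebibliography}

\end{document}
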